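\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newtheorem{Le}{Lemma}[section]
\newtheorem{Sa}[Le]{Proposition}
\newtheorem{Th}[Le]{Theorem}
\theoremstyle{definition}
\newtheorem{De}[Le]{Definition}

\begin{document}

\title{Twinnings of locally split buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that an irreducible 2-spherical building of non-affine type and rank at least 3, which is locally split over an infinite field, is one half of a twin building if and only if its automorphism group induces at least $\PSL_2$ on every panel. Thus, over infinite fields, split Kac--Moody groups have $p$-adic analogues only in affine type. For simply laced tree diagrams we deduce that strongly transitive locally finite buildings of large thickness agree with Kac--Moody buildings on large balls.
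\end{abstract}

\section{Introduction}

Tits classified the irreducible spherical buildings of rank at least 3 and the irreducible affine buildings of rank at least 4 \cite{Ti74,Ti86}. In other types, the rigidity that makes a classification possible comes from a twinning. Twin buildings of 2-spherical type are almost always determined by their local structure \cite{MR95}, and they have been classified in the locally split case \cite{Mu99} and in the 3-spherical case \cite{Bi23}. These results take the twinning as given. They leave open how to tell whether a single building has a twin.

Devillers, M\"uhlherr and Van Maldeghem \cite{DMV} proved that a 3-spherical building satisfying mild local conditions has a twin as soon as it carries a codistance. They asked whether all irreducible 3-spherical buildings of rank at least 4 and of non-affine type come from groups of Kac--Moody type. A codistance is a global object, and the difficulty is to produce one. In affine type no amount of symmetry will do this, since the Bruhat--Tits buildings over fields of mixed characteristic are highly homogeneous and have no twin. So it is of particular interest to know whether there is such a second family of homogeneous buildings in other types. Van Maldeghem and Van Steen \cite{VV4} gave evidence, in hyperbolic type of rank 3, for the conjecture that there is none.

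We settle this for split residues over infinite fields. Outside affine type, the existence of a twin turns out to be a condition on the groups induced on the panels. A building is \emph{locally split} if its panels are projective lines and its rank 2 residues are, compatibly, the buildings of split algebraic groups. Precise definitions are in Section~\ref{prel}. For a group $G$ of type-preserving automorphisms of a building which is locally split over $k$, we consider the following condition.
\begin{itemize}
\item[(psl)] For each panel $P$, the group induced on $P$ by its stabilizer in $G$ contains $\PSL_2(k)$.
\end{itemize}

\noindent{\bf Main result:} \emph{Let $(W,S)$ be an irreducible 2-spherical Coxeter system of rank at least 3 which is not affine. Let $\cB$ be a building of type $(W,S)$ which is locally split over an infinite field.
\begin{itemize}
\item[{\rm a)}] $\cB$ is one half of a twin building if and only if $\Aut(\cB)$ satisfies {\rm (psl)}.
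\item[{\rm b)}] In that case there is a subgroup $G^\dagger$ of $\Aut(\cB)$, generated by the root groups of a Moufang twin building with half $\cB$, such that a closed subgroup of $\Aut(\cB)$ satisfies {\rm (psl)} if and only if it contains a conjugate of $G^\dagger$.
\end{itemize}}

There is no restriction on the characteristic, the type need not be 3-spherical, and no transitivity beyond (psl) is assumed. The proof does not even use that $\cB$ is a building: it applies to connected chamber systems (Theorem~\ref{chambersystems}).

In the simply laced 3-spherical case local splitness is automatic, and we obtain the following answer to the question of \cite{DMV} for homogeneous buildings.

\smallskip
\noindent{\bf Corollary 1:} \emph{Let $\cB$ be an irreducible, simply laced, 3-spherical building with infinite panels which is neither spherical nor affine. Then $\cB$ is locally split over a field $k$, and the following are equivalent.
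\begin{itemize}
\item[{\rm (1)}] $\cB$ admits a codistance.
\item[{\rm (2)}] $\cB$ is one half of a twin building.
\item[{\rm (3)}] $\Aut(\cB)$ satisfies {\rm (psl)}.
\end{itemize}
If $k$ has no non-trivial automorphism, for instance if $k$ is $\mathbf Q$, $\mathbf R$ or $\mathbf Q_p$, then these conditions hold if and only if $\cB$ is the building of a $BN$-pair.}

\smallskip
For finite fields we do not obtain a classification, but we do obtain an asymptotic one. It applies for instance to the type $E_{10}$.

\smallskip
\noindent{\bf Corollary 2:} \emph{Suppose that the diagram of $(W,S)$ is a simply laced tree which is neither spherical nor affine, and let $r\geq 1$. Then there is a number $q_0$ with the following property. If $\cB$ is a building of type $(W,S)$ whose panels have $q+1$ chambers, with $q_0\leq q<\infty$, and if $\Aut(\cB)$ is strongly transitive, then the balls of radius $r$ in $\cB$ are isomorphic to those in the building of the split Kac--Moody group of type $(W,S)$ over $\F_q$.}

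\subsection*{Some remarks on earlier work and on the method}

In affine type of rank 3 there are several theorems which deduce from hypotheses on automorphisms that a building is Bruhat--Tits; see \cite{VV3,Ra17}. The hyperbolic case is studied in \cite{VV4} under a hypothesis that prescribes root groups from the outset. In the present paper the root groups have to be found.

The other close relative of our result is the theorem of Niles \cite{Ni82}, who constructed $BN$-pairs in finite groups from local data of rank 2, and the subsequent classification of finite parabolic systems by Timmesfeld, Stroth and Meixner (see \cite{Me93}). The idea of locating root groups by means of a torus is taken from that theory. There, however, the Borel subgroup is finite, and the torus acts coprimely on a $p$-group. Here nothing is known in advance about the stabilizer of a chamber.

We first prove that the unipotent part $U$ of this stabilizer acts nilpotently on every ball. This rests on a lemma about functions on a generalized polygon which are polynomial along panels. Related statements are known for linear functions on a projective plane \cite{SV89} and for distributions on nilpotent Lie groups \cite{AL22}. Next we find a one-parameter subgroup of the torus which contracts $U$. This is possible because the type is not affine; in a loop group the contraction would be the loop rotation, which is not inner. Finally we linearize the contraction, as in Poincar\'e's theorem, and obtain the root groups as centralizers.

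\subsection*{Content}

Section~\ref{prel} fixes notation and recalls known results. Section~\ref{local} describes the stabilizers of residues of rank at most 2. Nilpotency is proved in Section~\ref{nilp}, and the contraction is constructed in Section~\ref{contr}. The root groups are defined in Section~\ref{roots}, and Section~\ref{twinning} completes the proof of the main result. The corollaries are proved in Section~\ref{cors}. Section~\ref{remarks} discusses the hypotheses.

\section{Preliminaries}\label{prel}

\subsection*{Chamber systems and buildings}

Our general reference is \cite{AB08}. Let $(W,S)$ be a Coxeter system of finite rank with length function $l$, and let $m_{st}$ be the order of $st$. It is \emph{$j$-spherical} if $W_J:=\langle J\rangle$ is finite whenever $|J|\leq j$. A chamber system over $S$ is \emph{of type $(W,S)$} if its residues of type $\{s,t\}$ are generalized $m_{st}$-gons. The $J$-residue of a chamber $c$ is denoted by $R_J(c)$, and we write $s$ for $\{s\}$ in subscripts.

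All automorphisms preserve types. The \emph{ball} of radius $r$ about $c$ consists of the chambers joined to $c$ by a gallery of length at most $r$. The automorphism group of a connected chamber system is topologized by taking the pointwise stabilizers of balls as basic neighbourhoods of the identity.

\begin{Le}\label{recognition}
Let $\Gamma$ be a group with a $BN$-pair of type $(W,S)$ and Borel subgroup $B_+$. Suppose that $\Gamma$ acts on a connected thick chamber system $\cC$ over $S$, that $B_+$ fixes a chamber $c$, and that for each $s\in S$ the orbit of $c$ under $B_+\cup B_+sB_+$ is $R_s(c)$. Then $gB_+\mapsto gc$ is an isomorphism from the building of $\Gamma$ onto $\cC$.
\end{Le}
\begin{proof}
The stabilizer of $c$ is a standard parabolic subgroup which contains no $B_+sB_+$, so it is $B_+$. Hence the map is injective. It maps $s$-panels onto $s$-panels, and it is surjective because $\cC$ is connected.
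\end{proof}

\subsection*{Root group data}

Put $\alpha_s:=\{w\in W\mid l(sw)>l(w)\}$. The \emph{roots} are the sets $w\alpha_s$, and $-\alpha$ is the complement of $\alpha$. Thus $v\in w\alpha_s$ if and only if $l(v^{-1}ws)>l(v^{-1}w)$. Two distinct roots $\alpha,\beta$ form a \emph{prenilpotent pair} if $\alpha\cap\beta$ and $(-\alpha)\cap(-\beta)$ are non-empty. In that case $(\alpha,\beta)$ is the set of roots $\gamma\neq\alpha,\beta$ with $\alpha\cap\beta\subseteq\gamma$ and $(-\alpha)\cap(-\beta)\subseteq-\gamma$.

An \emph{RGD-system} consists of non-trivial subgroups $X_\alpha$ of a group $\Gamma$, indexed by the roots, and a subgroup $T$ normalizing each of them, such that $\Gamma=T\langle X_\alpha\rangle$ and the following hold.
\begin{itemize}
\item[(R1)] $[X_\alpha,X_\beta]\leq\langle X_\gamma\mid\gamma\in(\alpha,\beta)\rangle$ for each prenilpotent pair.
\item[(R2)] For $1\neq u\in X_{\alpha_s}$ there is an element $m(u)\in X_{-\alpha_s}uX_{-\alpha_s}$ which conjugates each $X_\beta$ onto $X_{s\beta}$, and $m(u)^{-1}m(u')\in T$ for any two such $u,u'$.
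\item[(R3)] $X_{-\alpha_s}$ is not contained in $\langle X_\alpha\mid 1\in\alpha\rangle$.
\end{itemize}

\begin{Th}[{\cite{Ti92}, \cite[Theorems 8.80 and 8.81]{AB08}}]\label{rgd}
In an RGD-system, $B_+:=T\langle X_\alpha\mid1\in\alpha\rangle$ is the Borel subgroup of a $BN$-pair of type $(W,S)$ in which $m(u)$ represents $s$. The associated building is one half of a Moufang twin building with root groups $X_\alpha$.
\end{Th}

\subsection*{Split polygons}

A \emph{projective line} over a field $k$ is a set identified with $\mathbf P^1(k)$ up to semilinear transformations. A \emph{split polygon} over $k$ is the building of the split adjoint group of type $A_2$, $B_2$ or $G_2$ over $k$. Its panels are projective lines over $k$.

\begin{De}
A chamber system is \emph{locally split over $k$} if each panel carries the structure of a projective line over $k$, and each rank 2 residue, together with these structures, is a split polygon or the direct product of two projective lines.
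\end{De}

Let $R$ be such a residue, with $k$ infinite. We write $\Lin(R)$ for the group of rational points of the adjoint group, which is $\PGL_2\times\PGL_2$ for a product. An automorphism of a split polygon is an element of $\Lin(R)$ followed by a field automorphism \cite[\S5]{Ti74}. Hence it is semilinear on the panels, and if it stabilizes a panel and is linear on it, then it lies in $\Lin(R)$.

For $c\in R$ let $U(R,c)$ be the unipotent radical of the stabilizer of $c$ in $\Lin(R)$. It consists of the elements which induce translations on the affine lines $P\setminus\{c\}$, for both panels $P$ containing $c$. It acts regularly on the chambers opposite $c$. An element of $U(R,c)$ which fixes a chamber $d$ lies in $U(R,d)$.

Put $Y:=U(R,c)$ and fix an apartment containing $c$. Let $Y_s=\{y(a)\mid a\in k\}$ and $Y_t$ be the simple root groups, where $Y_t$ belongs to a long root, and put $Y_t^a:=y(a)^{-1}Y_ty(a)$. Let $H$ be the product of the root groups in $Y$ other than $Y_s$. Let $Z$ be the root group of the highest root if $m_{st}=6$, and let $Z=1$ otherwise. Put $\nu=0,1,2,3$ according as $m_{st}=2,3,4,6$. The Chevalley commutator relations \cite{St68} give the following in every characteristic.

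\begin{Sa}\label{chev}
\begin{itemize}
\item[a)] $Y=H\rtimes Y_s$, and $Z$ is central in $Y$. There is an isomorphism $H/Z\cong k^{\nu+1}$ under which $Y_t^a$ maps onto the line spanned by $(1,a,\ldots,a^\nu)$. So any $\nu+1$ of the groups $Y_t^a$ generate $H/Z$.
\item[b)] Let $m_{st}=6$, and let $\lambda:H\to k$ be the last coordinate in a). There is an isomorphism $Y_tZ\cong k^2$ under which $g^{-1}Y_tg$ is the line spanned by $(1,\lambda(g))$, for all $g\in H$.
\item[c)] $Y$ is nilpotent and generated by $Y_s$ and $Y_t$. Its abelianization is $Y_s\times Y_t$.
\end{itemize}
\end{Sa}

\subsection*{Polynomial maps}

For a group $A$ let $I(A)$ be the augmentation ideal of $\Z A$. We say that $A$ acts \emph{nilpotently} on a module if a power of $I(A)$ annihilates it. A map $F:A\to V$ between abelian groups is \emph{polynomial of degree $<n$} if its linear extension to $\Z A$ vanishes on $I(A)^n$. We apply this to additive groups of fields, and write $[a]$ for the element of $\Z k$ corresponding to $a\in k$.

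\begin{Le}\label{poly}
Let $k$ be an infinite field.
\begin{itemize}
\item[a)] If $F:k^j\to V$ has degree $<n$ in each variable, then $z\mapsto F(z,\ldots,z)$ has degree $<jn$.
\item[b)] For each $n\geq1$ and each finite subset $\Sigma$ of $k$ there is an element $\varepsilon\in\Z k$ of augmentation $1$, with support disjoint from $\Sigma$, such that $[0]-\varepsilon\in I(k)^n$. In particular, a polynomial map which vanishes on $k\setminus\{0\}$ vanishes at $0$.
\end{itemize}
\end{Le}
\begin{proof}
The ideal $I(k^j)$ is the sum of the $j$ ideals generated by the augmentation ideals of the factors, and a) follows. For b), choose $b_1,\ldots,b_n$ one after the other so that no non-empty subsum lies in $\Sigma$, and expand $\prod_i([0]-[b_i])$.
\end{proof}

\section{Stabilizers of small residues}\label{local}

From now until the end of Section~\ref{twinning}, $(W,S)$ is as in the main result, and $\cC$ is a connected chamber system of type $(W,S)$ which is locally split over an infinite field $k$. Moreover, $G$ is a closed subgroup of $\Aut(\cC)$ satisfying (psl). In particular $G$ is transitive on chambers. Each panel lies in a split polygon, so automorphisms respect the projective lines.

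Let $d$ be a chamber. Since the diagram is connected, an automorphism which fixes $d$ and is linear on one panel containing $d$ is linear on all of them. Let $B(d)$ be the group of these elements of $G$. Let $U(d)$ be the normal subgroup of those elements which induce a translation on $R_s(d)\setminus\{d\}$ for every $s\in S$.

\begin{Le}\label{gallery}
If $u\in U(d)$ fixes each chamber of a gallery from $d$ to $d'$, then $u\in U(d')$.
\end{Le}
\begin{proof}
We may assume that $d'\in R_s(d)$. For $t\neq s$ and $R=R_{\{s,t\}}(d)$, the element $u$ induces an element of $U(R,d)$ fixing $d'$, hence an element of $U(R,d')$.
\end{proof}

Fix a chamber $c$ and put $B:=B(c)$ and $U:=U(c)$. Let $k_s$ be the field of scalars of the affine line $R_s(c)\setminus\{c\}$, and let $\chi_s:B\to k_s^*$ be the linear part of the action on this line. The $\chi_s$ embed $\bar T:=B/U$ in $\prod_sk_s^*$, so $\bar T$ is abelian.

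For $m_{st}\geq3$, fix an identification of $R_{\{s,t\}}(c)$ with a split polygon. This gives mutually inverse isomorphisms $\theta_{st}:k_s\to k_t$ and $\theta_{ts}:k_t\to k_s$. It also gives Cartan integers $a_{st},a_{ts}$, such that the coroot of type $s$, evaluated at $z$, acts on the $t$-panel with linear part $\theta_{st}(z)^{a_{st}}$. For $m_{st}=2$, put $a_{st}=0$ and choose mutually inverse isomorphisms $\theta_{st},\theta_{ts}$ arbitrarily. Put $a_{ss}=2$ and $\theta_{ss}=\mathrm{id}$.

For $J\subseteq S$ with $1\leq|J|\leq2$ we define
\[
P_J:=\langle B(d)\mid d\in R_J(c)\rangle,\qquad U_J:=\bigcap_{d\in R_J(c)}U(d).
\]

\begin{Le}\label{parabolic}
\begin{itemize}
\item[a)] $P_J$ is transitive on $R_J(c)$, and the stabilizer of $c$ in $P_J$ is $B$. The group $P_s$ induces at least $\PSL_2$ on $R_s(c)$.
\item[b)] There are homomorphisms $\tau_s:k_s^*\to\bar T$ with $\chi_t(\tau_s(z))=\theta_{st}(z)^{2a_{st}}$ for all $s,t\in S$.
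\item[c)] $U_J$ is the kernel of the action of $U$ on $R:=R_J(c)$. The induced group $U/U_J$ is the full translation group if $|J|=1$, and it is $U(R,c)$ if $|J|=2$.
\end{itemize}
\end{Le}
\begin{proof}
The group $\PSL_2$ is generated by its point stabilizers, so (psl) gives the assertions on transitivity and on $P_s$. The generators of $P_J$ act linearly on $R_J(c)$, so an element of $P_J$ fixing $c$ lies in $B$. This proves a).

Since $\PSL_2(k_s)$ is perfect, $[P_s,P_s]$ contains an element $g$ which fixes $c$ and induces $\mathrm{diag}(z,z^{-1})$ on $R_s(c)$. Let $t\neq s$. On $R_{\{s,t\}}(c)$, the element $g$ acts within the commutator subgroup of the parabolic subgroup of type $s$. Modulo the unipotent radical, it therefore lies in the image of $\SL_2(k_s)$, and it is the value of the coroot at $\pm z$. So $\tau_s(z):=g^2U$ has the required linear parts. These determine it, so $\tau_s$ is a homomorphism.

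The first assertion of c) follows from Lemma~\ref{gallery}. As $[B,B]\leq U$, the group $U$ induces all translations on each panel containing $c$. Let $J=\{s,t\}$. The image of $U$ in the abelianization $k_s\times k_t$ of $U(R,c)$ is $\bar T$-invariant and projects onto both factors. For $\tau:=\tau_s(z)^{-a_{ts}}\tau_t(\theta_{st}(z))^2$ we have
\[
\chi_s(\tau)=1,\qquad\chi_t(\tau)=\theta_{st}(z)^{8-2a_{st}a_{ts}},
\]
and the latter differs from $1$ for suitable $z$. Applying $\tau-1$, we see that the image contains $0\times k_t$, and so it is everything. Since $U(R,c)$ is nilpotent, c) follows.
\end{proof}

Let $U^{(r)}(d)$ be the pointwise stabilizer in $U(d)$ of the ball of radius $r$ about $d$, and put $U^{(r)}:=U^{(r)}(c)$. By Lemma~\ref{gallery}, $U^{(r)}$ is the intersection of the groups $U(d)$ over the chambers $d$ of that ball. As $G$ is closed, $U=\varprojlim U/U^{(r)}$.

For a normal subgroup $N$ of $B$ contained in $U$ we put
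\[
N_J:=\bigcap_{g\in P_J}gNg^{-1}.
\]
This agrees with the notation $U_J$. From the description of $U^{(r)}$ we get
\begin{equation}\label{cores}
U^{(r+1)}=\bigcap_{s\in S}(U^{(r)})_s,\qquad U^{(r+2)}\geq\bigcap_{|J|=2}(U^{(r)})_J .
\end{equation}

\section{Nilpotency on balls}\label{nilp}

In this section we prove that the groups $U/U^{(r)}$ are nilpotent. We begin with a statement about a single polygon, in the notation of Proposition~\ref{chev}.

\begin{Le}\label{functional}
Let $E$ be a right $Y$-module, and let $e\in E$ satisfy $eI(Y_s)^n=eI(Y_t)^n=0$. Then $e$ is annihilated by a power of $I(Y)$.
\end{Le}
\begin{proof}
We use the following observation twice.

\smallskip
\noindent$(*)$ \emph{Let $A$ be an abelian group, and let $\mathcal F_0,\ldots,\mathcal F_j$ be finite families of subgroups such that $A=A_0\cdots A_j$ whenever $A_i\in\mathcal F_i$ for all $i$. Let $f$ be an element of an $A$-module. Suppose that for each $i$ we can write $f=\sum_{A'\in\mathcal F_i}f_{A'}$ with $f_{A'}I(A')^n=0$. Then $f$ is annihilated by a power of $I(A)$.}

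\smallskip
\noindent Indeed, $f$ is annihilated by the ideals $\prod_{A'\in\mathcal F_i}(I(A')\Z A)^n$. We have $\sum_iI(A_i)\Z A=I(A)$ for every choice of the $A_i$. Repeated use of the rule $(\mathfrak a+\mathfrak b)(\mathfrak a+\mathfrak b')\subseteq\mathfrak a+\mathfrak b\mathfrak b'$ shows that the sum of those ideals contains a power of $I(A)$.

We may assume that $E=e\Z Y$. The element $ey(a)$ is annihilated by $I(Y_t^a)^n$. So, by Lemma~\ref{poly}~b), we can write
\begin{equation}\label{interpolation}
e=\sum_{a\in F}e_a,\qquad e_aI(Y_t^a)^n=0,
\end{equation}
where the finite set $F\subset k$ avoids any prescribed finite set.

\emph{Step 1: $e$ is annihilated by a power of $I(Z)$.} We may assume that $m_{st}=6$. For $a\neq0$, let $E_a$ be the subgroup of $E$ generated by the elements which are annihilated by $I(X)^n$ for some $H$-conjugate $X$ of $Y_t^a$. It is an $H$-submodule. All these conjugates lie in the abelian group $Y_t^aZ$, and $\lambda$ maps each of them onto $k$. Hence each element of $E_a$ is annihilated by a product of factors $g-1$ with $g\in H$, in which the values $\lambda(g)$ can be prescribed at will.

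Take (\ref{interpolation}) with $0\notin F$. Use one such product to annihilate the first summand, a second one to annihilate what has become of the second summand, and so on. We obtain a relation $e(g_1-1)\cdots(g_j-1)=0$, and we can arrange that no non-empty subsum of the $\lambda(g_i)$ vanishes. Expanding it, we see that $e$ is an integral combination of elements $eg$ with $g\in H$ and $\lambda(g)\neq0$. Such an element is annihilated by $I(g^{-1}Y_tg)^n$. By Proposition~\ref{chev}~b), we can apply $(*)$ to $A=Y_tZ$, with one family consisting of $Y_t$ and the other of these conjugates.

\emph{Step 2: a power of $I(H)$ annihilates $E/EI(Z)$.} Take $\nu+1$ decompositions (\ref{interpolation}) with pairwise disjoint sets $F$. By Proposition~\ref{chev}~a), we can apply $(*)$ to $A=H/Z$ and the image of $e$. The claim follows because $H$ is normal in $Y$.

\emph{Step 3.} Let $A$ be an abelian normal subgroup of a nilpotent group, and let $E'$ be a module for that group. Then $E'I(A)^j/E'I(A)^{j+1}$ is a quotient of $(E'/E'I(A))\otimes A^{\otimes j}$. So if $A$ acts nilpotently on $E'$, and the whole group acts nilpotently on $E'/E'I(A)$, then the whole group acts nilpotently on $E'$. Now $Y$ acts nilpotently on $E/EI(H)$, since this module is generated by the image of $e$ over the abelian group $Y_s$. By Step 2, $Y$ acts nilpotently on $E/EI(Z)$. By Step 1, and since $Z$ is central, it acts nilpotently on $E$.
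\end{proof}

Let $N'\leq N$ be normal subgroups of $B$ contained in $U$, with $[U,N]\leq N'$. Put $V:=N/N'$ and $M_J:=N_J/N'_J$. Conjugating the inclusion $[U,N]\leq N'$ by $P_J$, we get $[U_J,N_J]\leq N'_J$. So $M_J$ is a $P_J$-module on which $U_J$ acts trivially. The natural map
\[
e:M_J\to V
\]
is $B$-equivariant, and it factors through $M_s$ for each $s\in J$. An element $x\in M_J$ is zero if and only if $e(gx)=0$ for all $g\in P_J$.

\begin{Le}\label{density}
Suppose that $U$ acts nilpotently on $M_s$ for each $s\in J$.
\begin{itemize}
\item[a)] There is an $n$ such that $e\circ I(U(d))^n=0$ for all $s\in J$ and $d\in R_s(c)$.
\item[b)] Let $c'$ be opposite $c$ in $R_J(c)$, and let $x\in M_J$. If $e(yx)=0$ for all $y\in U(c')$, then $x=0$.
\end{itemize}
\end{Le}
\begin{proof}
Part a) holds because $U(d)$ is conjugate to $U$ in $P_s$.

For $g\in P_J$, call the chamber $g^{-1}c$ a \emph{zero} of $x$ if $e(gx)=0$. This does not depend on the choice of $g$. We claim that if all chambers of a panel except possibly one are zeros, then all are. After replacing $x$ by a translate, we may assume that the panel is $R_s(c)$ and that the exceptional chamber is $c$. Choose $d\neq c$ in this panel. By a), the map $y\mapsto e(yx)$ is polynomial on $U(d)/U_s\cong k_s$. It vanishes away from the identity, so the claim follows from Lemma~\ref{poly}~b).

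By hypothesis, all chambers opposite $c'$ are zeros. Any other chamber lies in a panel whose remaining chambers are farther from $c'$. By descending induction on the distance to $c'$, all chambers of $R_J(c)$ are zeros, and so $x=0$.
\end{proof}

\begin{Sa}\label{nilpotent}
The group $U/U^{(r)}$ is nilpotent for every $r$.
\end{Sa}
\begin{proof}
The group $U/U^{(1)}$ is abelian. Suppose that $U/U^{(r+1)}$ is nilpotent. By (\ref{cores}) it suffices to show that $U/(U^{(r)})_J$ is nilpotent whenever $|J|=2$.

Let $N'\leq N$ be the preimages in $U$ of two consecutive terms of the lower central series of $U/U^{(r)}$. As $U/U_J$ is nilpotent, it is enough to prove that $U$ acts nilpotently on $M_J=N_J/N'_J$. For $s\in J$ we have $N'_s\geq U^{(r+1)}$, so $U$ acts nilpotently on $M_s$, and Lemma~\ref{density} applies.

Let $c'$ be opposite $c$ in $R:=R_J(c)$. The group $Y:=U(c')/U_J\cong U(R,c')$ acts on $M_J$. Consider its two simple root groups with respect to the apartment containing $c$ and $c'$. Each of them fixes a half-apartment which contains $c'$ and a chamber $d$ adjacent to $c$. By Lemma~\ref{gallery} it lies in $U(d)/U_J$.

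By Lemma~\ref{density}~a), we can now apply Lemma~\ref{functional} to the element $e$ of the right $Y$-module $\Hom(M_J,V)$. We obtain $e\circ I(Y)^{n'}=0$ for some $n'$. As $I(Y)^{n'}$ is an ideal, Lemma~\ref{density}~b) shows that $I(Y)^{n'}M_J=0$. Finally, $U$ is conjugate to $U(c')$ in $P_J$.
\end{proof}

\section{A contracting cocharacter}\label{contr}

\begin{De}
A \emph{cocharacter} is a homomorphism $h:k^*\to\bar T$. A $\bar T$-module $V$ is \emph{$h$-polynomial} if the map $k\to\End(V)$ which sends $0$ to $0$, and $z\neq0$ to the action of $h(z)$, is polynomial.
\end{De}

\begin{Le}\label{hpoly}
Let $V$ be $h$-polynomial.
\begin{itemize}
\item[a)] Submodules and quotients of $V$ are $h$-polynomial. If $V'$ is $h$-polynomial, then so are $V\oplus V'$ and $V\otimes V'$. If $h(k^*)$ acts trivially on $V'$, then $V\otimes V'$ is $h$-polynomial.
\item[b)] If $V$ is also $h'$-polynomial, then it is $hh'$-polynomial.
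\item[c)] Some element of $\Z h(k^*)$ of augmentation $1$ annihilates $V$. Hence $H^i(A,V)=0$ for all $i\geq0$ and all groups $A$ with $h(k^*)\leq A\leq\bar T$.
\end{itemize}
\end{Le}
\begin{proof}
Parts a) and b) follow from Lemma~\ref{poly}~a). The element in c) comes from Lemma~\ref{poly}~b) with $\Sigma=\{0\}$. Since $A$ is abelian, this element acts on $\mathrm{Ext}^i_{\Z A}(\Z,V)$ both as the identity and as zero.
\end{proof}

The next lemma is the only place where we use that $(W,S)$ is not affine.

\begin{Le}\label{cocharacter}
There is a cocharacter $h$ such that, for each $s\in S$, the map $\chi_s\circ h$ is a non-empty product of field isomorphisms $k\to k_s$.
\end{Le}
\begin{proof}
Let $\tilde D$ be the universal cover of the diagram $D$, regarded as a graph, with projection $x\mapsto\bar x$. Put $a_{xy}:=a_{\bar x\bar y}$ if $x$ and $y$ are equal or adjacent, and $a_{xy}:=0$ otherwise. As $\tilde D$ is a tree, there are isomorphisms $\theta_x:k\to k_{\bar x}$ with $\theta_y=\theta_{\bar x\bar y}\theta_x$ for adjacent $x,y$. Given integers $n_x$, almost all zero, put
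\[
h(z):=\prod_x\tau_{\bar x}(\theta_x(z))^{n_x},\qquad e_y:=\sum_xn_xa_{xy}.
\]
Lemma~\ref{parabolic}~b) gives $\chi_s(h(z))=\prod_{\bar y=s}\theta_y(z)^{2e_y}$. So we need $e_y\geq0$ for all $y$, with strict inequality for at least one $y$ above each $s$.

We use the division of indecomposable generalized Cartan matrices into finite, affine and indefinite type \cite[Theorem 4.3]{Ka90}. If $W$ is finite, then $\tilde D=D$ is of finite type, and the $n_x$ can be chosen with all $e_y>0$.

Suppose that $W$ is infinite. We claim that $\tilde D$ has a finite connected subdiagram $D_0$ of indefinite type which maps onto $D$. If $D$ is a tree, take $D_0=D$. Otherwise $D$ is not a simply laced cycle, so it has a branch vertex or a multiple edge. Then $\tilde D$ has infinitely many of these, and we can choose $D_0$ to contain at least three. No diagram of finite or affine type has three branch vertices or three multiple edges, and the claim follows.

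Since $D_0$ is of indefinite type, there are negative integers $n_x$, for $x\in D_0$, with $e_y>0$ for all $y\in D_0$. Put $n_x:=0$ for the other vertices. For $y\notin D_0$, every term of $e_y$ is non-negative.
\end{proof}

From now on $h$ is a fixed cocharacter as in this lemma.

\begin{Sa}\label{contracting}
For every $r$, the group $U/U^{(r)}$ has a finite $B$-invariant central series with $h$-polynomial factors.
\end{Sa}
\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. By (\ref{cores}) it suffices to find such a series for each group $U/(U^{(r)})_s$. The quotient $U/U_s\cong k_s$ is $h$-polynomial by Lemma~\ref{cocharacter}. So let $V=N/N'$ be a factor of the series for $U/U^{(r)}$, and consider $M_s=N_s/N'_s$. By Proposition~\ref{nilpotent}, $U$ acts nilpotently on $M_s$.

Choose $d\neq c$ in $R_s(c)$. Then $(B\cap B(d))/U_s\cong\bar T$, and this makes $M_s$ a $\bar T$-module. It is enough to show that this module is $h$-polynomial, for we can then refine by the submodules $I(U)^jM_s$.

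Parametrize $U(d)/U_s$ by an isomorphism $y$ from $k_s$ such that $\tau^{-1}y(a)\tau=y(\chi_s(\tau)a)$ for $\tau\in\bar T$. Write $\chi_s\circ h=\sigma_1\cdots\sigma_j$ with field isomorphisms $\sigma_i$. With the convention $h(0):=0$, we have for $x\in M_s$, $a\in k_s$ and $z\in k$
\[
e\bigl(y(a)h(z)x\bigr)=h(z)\,e\bigl(y(\sigma_1(z)\cdots\sigma_j(z)a)x\bigr).
\]
Replace the $j+1$ occurrences of $z$ on the right by independent variables. The result is polynomial in each variable, by the hypothesis on $V$ and by Lemma~\ref{density}~a), with a bound on the degree that is independent of $a$ and $x$. By Lemma~\ref{poly}~a), the left hand side has degree $<n$ in $z$, for some $n$ independent of $a$ and $x$. So the values on $I(k)^n$ of the linear extension of $z\mapsto h(z)x$ are annihilated by all the maps $e\circ y(a)$. They vanish by Lemma~\ref{density}~b).
\end{proof}

\section{Root groups}\label{roots}

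\subsection*{Lifting the torus}

\begin{Le}\label{splitting}
Let $L\leq B$ be such that $K:=L\cap U$ is closed, and let $h'$ be a cocharacter with values in $LU/U$. Suppose that each $K/(K\cap U^{(r)})$ has a finite $L$-invariant central series with $h'$-polynomial factors. Then $K$ has a complement in $L$, and any two complements are conjugate under $K$.
\end{Le}
\begin{proof}
The given series combine to an $L$-invariant central series $K=K_0\geq K_1\geq\cdots$ with $h'$-polynomial factors and $K=\varprojlim K/K_i$. By Lemma~\ref{hpoly}~c), the groups $H^1(L/K,K_i/K_{i+1})$ and $H^2(L/K,K_i/K_{i+1})$ vanish. So a complement modulo $K_i$ lifts to one modulo $K_{i+1}$, and any two lifts are conjugate under $K_i$. Now pass to the limit.
\end{proof}

By Proposition~\ref{contracting}, $U$ has a complement $T$ in $B$. We fix one and identify it with $\bar T$. Thus cocharacters now take their values in $G$. We say that a cocharacter centralizes an element if its image does.

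\begin{De}
Let $d$ be a chamber with $T\leq B(d)$, and let $K\leq U(d)$ be normalized by $T$. We call $K$ \emph{$h'$-positive} if each $K/(K\cap U^{(r)}(d))$ has a finite $T$-invariant central series with $h'$-polynomial factors.
\end{De}

This does not depend on the choice of $d$, since a ball about one chamber lies in a ball about any other. The group $U$ is $h$-positive.

\begin{Le}\label{positive}
\begin{itemize}
\item[a)] A $T$-invariant subgroup of an $h'$-positive group is $h'$-positive. So is the group generated by finitely many $h'$-positive subgroups of $U(d)$.
\item[b)] A group which is $h'$-positive and $h''$-positive is $h'h''$-positive.
\item[c)] If $K$ is $h'$-positive, then $h'$ centralizes no non-trivial element of $K$, nor of a $T$-invariant quotient of $K/(K\cap U^{(r)}(d))$. If $K$ is also $h'^{-1}$-positive, then $K=1$.
\end{itemize}
\end{Le}
\begin{proof}
The first assertion is clear. For the second, work modulo $U^{(r)}(d)$. The generated group is nilpotent by Proposition~\ref{nilpotent}. Its abelianization has a finite filtration with $h'$-polynomial factors, and its lower central factors are quotients of tensor powers of the abelianization. Now use Lemma~\ref{hpoly}~a). For b), take a common refinement of the two series and use Lemma~\ref{hpoly}~b). Part c) follows from Lemma~\ref{hpoly}~c) and from b).
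\end{proof}

An element of $U$ which normalizes a subgroup of $T$ centralizes it. Hence $N_B(T)=T$. The abelian group $T$ contains elements with $\chi_s\neq1$, so it fixes a unique chamber $c_s\neq c$ in $R_s(c)$. We have $B\cap B(c_s)=U_sT$.

\begin{Le}\label{weyl}
For each $s\in S$ there is an element $n_s\in P_s$ which normalizes $T$ and interchanges $c$ and $c_s$. The map $s\mapsto n_sT$ extends to a homomorphism $W\to N_G(T)/T$.
\end{Le}
\begin{proof}
Some $g\in P_s$ interchanges $c$ and $c_s$. It normalizes $U_sT$ and $U_s$. By Lemma~\ref{splitting}, the complements $T$ and $gTg^{-1}$ are conjugate under $U_s$, and this gives $n_s$. We have $n_s^2\in N_B(T)=T$.

Let $J=\{s,t\}$. The group $U/U_J$ acts regularly on the chambers opposite $c$ in $R_J(c)$, and $T$ centralizes no non-trivial element of it. So $T$ fixes at most one of these chambers. Both products $n_sn_t\cdots$ and $n_tn_s\cdots$ with $m_{st}$ factors map $c$ to such a fixed chamber. Hence they differ by an element of $N_B(T)=T$.
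\end{proof}

For $w\in W$ choose a representative $n_w\in N_G(T)$, and put $wc:=n_wc$. The chambers $wc$ and $wsc$ are distinct and $s$-adjacent, and $W_Jc$ is an apartment of $R_J(c)$ if $|J|=2$. The group $W$ acts by conjugation on $T$ and on the cocharacters, and $U(wc)$ is $wh$-positive. The action on the panel $R_s(c)$ shows that
\begin{equation}\label{inverse}
\chi_s(n_s\tau n_s^{-1})=\chi_s(\tau)^{-1}\qquad(\tau\in T).
\end{equation}
For $1\leq|J|\leq2$ put $h_J:=\prod_{w\in W_J}wh$. This cocharacter is $W_J$-invariant, and $\chi_s\circ h_J=1$ for $s\in J$ by (\ref{inverse}). Since $U_J\leq U(wc)$ for all $w\in W_J$, Lemma~\ref{positive}~b) shows that
\begin{equation}\label{radical}
U_J\text{ is $h_J$-positive.}
\end{equation}

\subsection*{The groups $X_\alpha$}

Let $X_s$ be the centralizer of $h_s$ in $U$. It is normalized by $T$.

\begin{Le}\label{simple}
We have $U=X_s\ltimes U_s$.
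\end{Le}
\begin{proof}
By (\ref{radical}), $X_s\cap U_s=1$. Put $A:=h_s(k^*)$ and let $u\in U$. As $\chi_s(A)=1$, we have $[u,A]\leq U_s$. So $A$ and $uAu^{-1}$ are complements to $U_s$ in $U_sA$. By Lemma~\ref{splitting}, some element of $U_su$ normalizes $A$, and hence lies in $X_s$.
\end{proof}

Put $X(w,s):=n_wX_sn_w^{-1}\leq U(wc)$. This group is isomorphic to $k_s$ and acts faithfully on $R_s(wc)$. So it is $h'$-positive if and only if it has a finite filtration with $h'$-polynomial factors.

The group $T$ acts on $X(w,s)$ through a character whose image contains all fourth powers, by Lemma~\ref{parabolic}~b). The subring of $k_s$ generated by this image is a field, since $a^{-1}=a^3(a^{-1})^4$. Every non-zero subquotient of the $T$-module $X(w,s)$ is therefore a faithful module over this subring. Consequently:
\begin{equation}\label{faithful}
\parbox{0.85\textwidth}{if some non-zero subquotient of $X(w,s)$ is $h'$-polynomial, then $X(w,s)$ is $h'$-polynomial.}
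\end{equation}

\begin{Le}\label{inU}
If $l(ws)>l(w)$, then $X(w,s)\leq U$.
\end{Le}
\begin{proof}
First let $J=\{s,t\}$ and $R=R_J(c)$, and let $v\in W_J$ satisfy $l(vs)>l(v)$. We claim that $X(v,s)\leq\langle X_s,X_t\rangle$.

The root group of $R$ belonging to the half-apartment $(\alpha_s\cap W_J)c$ is a $T$-invariant complement to $U_s/U_J$ in $U/U_J$. So it is centralized by $h_s$, and by (\ref{radical}) it is the full centralizer of $h_s$ in $U/U_J$. Hence $X_s$ induces this root group on $R$. It follows that $X(v,s)$ fixes the half-apartment $(v\alpha_s\cap W_J)c$, which contains a gallery from $vc$ to $c$. By Lemma~\ref{gallery}, $X(v,s)\leq U$.

Let $C$ be the centralizer of $h_J$ in $G$. It contains $X_s$, $X_t$ and $n_v$, and hence $X(v,s)$. By (\ref{radical}), $C\cap U$ embeds in $U/U_J$. By Proposition~\ref{chev}~c), $\langle X_s,X_t\rangle$ maps onto $U/U_J$. So $C\cap U=\langle X_s,X_t\rangle$, and the claim follows.

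Now we use induction on $l(w)$. If $w\neq1$, choose $t$ with $l(wt)<l(w)$, put $J=\{s,t\}$, and write $w=w'v$ with $v\in W_J$ and $w'$ shortest in $wW_J$. Then $l(w')<l(w)$ and $l(vs)>l(v)$. By the claim and by induction, $X(w,s)\leq\langle X(w',s),X(w',t)\rangle\leq U$.
\end{proof}

\begin{Sa}\label{rootgroups}
The group $X(w,s)$ depends only on the root $\alpha=w\alpha_s$. We denote it by $X_\alpha$. For $v\in W$ the following hold.
\begin{itemize}
\item[a)] If $v\in\alpha$, then $X_\alpha\leq U(vc)$, and $X_\alpha$ is $vh$-positive.
\item[b)] If $v\notin\alpha$, then $X_\alpha$ is $(vh)^{-1}$-positive.
\item[c)] If $v\in\alpha$ and $vt\notin\alpha$, where $t\in S$, then $U(vc)=X_\alpha\ltimes(U(vc)\cap U(vtc))$, and $(vh)(vth)$ centralizes $X_\alpha$.
\end{itemize}
\end{Sa}
\begin{proof}
We first prove a) and b) for $X(w,s)$. Part a) is Lemma~\ref{inU}, conjugated by $n_v$. If $v\notin\alpha$, then $v\in ws\alpha_s$, so $X(ws,s)$ is $vh$-positive. By (\ref{inverse}), $T$ acts on $X(w,s)$ and $X(ws,s)$ through inverse characters. Together with (\ref{faithful}) this gives b).

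Suppose that $w\alpha_s=\alpha_t$, and put $X:=X(w,s)$. Then $X\leq U$. The group $X\cap U_t$ lies in $U(tc)$, so it is $th$-positive. By b) it is also $(th)^{-1}$-positive, so it is trivial. Thus $X$ embeds $T$-equivariantly in $U/U_t$, and therefore $h_t$ centralizes $X$. This means that $X\leq X_t$. After conjugation, we see that $w\alpha_s=w'\alpha_t$ implies $X(w,s)\leq X(w',t)$, and equality follows by symmetry.

In c) we have $\alpha=v\alpha_t$, and the assertion is Lemma~\ref{simple}, conjugated by $n_v$.
\end{proof}

\section{Construction of the twinning}\label{twinning}

\begin{Sa}\label{isrgd}
The groups $X_\alpha$ and $T$ form an RGD-system in $\Gamma:=T\langle X_\alpha\rangle$.
\end{Sa}
\begin{proof}
The group $X_{-\alpha_s}$ induces on $R_s(c)$ the translation group fixing $c_s$. It moves $c$, while $X_\alpha$ fixes $c$ whenever $1\in\alpha$. This proves (R3).

For $1\neq u\in X_s$, a computation in $\PSL_2$ gives an element $m(u)\in X_{-\alpha_s}uX_{-\alpha_s}$ which interchanges $c$ and $c_s$. Then $n_s^{-1}m(u)$ lies in $U_sT$ and centralizes $h_s$. By (\ref{radical}) it lies in $T$. Hence $m(u)\in n_sT$, and (R2) follows.

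It remains to prove (R1). Let $\alpha,\beta$ be a prenilpotent pair. Choose $v\in\alpha\cap\beta$ and $v'\in(-\alpha)\cap(-\beta)$. Let $\mathcal H$ be the set of cocharacters $h'$ such that one of $X_\alpha,X_\beta$ is $h'$-positive and the other is $h'$-positive or centralized by $h'$. By Proposition~\ref{rootgroups}, $\mathcal H$ contains $wh$ for $w\in\alpha\cap\beta$, and $(wh)^{-1}$ for $w\in(-\alpha)\cap(-\beta)$.

The set $\mathcal H$ also contains a cocharacter which centralizes $X_\alpha$. To see this, choose $w\in\alpha$ and $t\in S$ with $wt\notin\alpha$. As $\beta\neq\pm\alpha$, the elements $w$ and $wt$ lie on the same side of $\beta$. So $(wh)(wth)$ or its inverse will do. In the same way, some element of $\mathcal H$ centralizes $X_\beta$.

Let $\Psi$ be the finite set of roots $\gamma$ such that $v\in\gamma$, $v'\notin\gamma$, and $X_\gamma$ is $h'$-positive for all $h'\in\mathcal H$. The cocharacters just listed show, by Proposition~\ref{rootgroups} and Lemma~\ref{positive}~c), that $\Psi\subseteq(\alpha,\beta)$.

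Consider the group $\langle X_\alpha,X_\beta\rangle\leq U(vc)$ modulo $U^{(r)}(vc)$. The groups $X_\alpha$ and $X_\beta$ are abelian. So each lower central factor after the first is a quotient of a sum of tensor products of copies of $X_\alpha$ and $X_\beta$ in which both occur. By Lemma~\ref{hpoly}~a), $[X_\alpha,X_\beta]$ is $h'$-positive for all $h'\in\mathcal H$. By Lemma~\ref{positive}~a), the same holds for
\[
K:=\langle[X_\alpha,X_\beta],\,X_\gamma\mid\gamma\in\Psi\rangle\leq U(vc).
\]

Let $v=v_0,\ldots,v_j=v'$ be a minimal gallery in $W$, and let $\gamma_i$ be the root which contains $v_{i-1}$ but not $v_i$. Put $K_i:=K\cap U(v_0c)\cap\cdots\cap U(v_ic)$. By Proposition~\ref{rootgroups}~c), $K_{i-1}/K_i$ embeds in the $T$-module $X_{\gamma_i}$. If it is non-trivial, then $\gamma_i\in\Psi$ by (\ref{faithful}). In that case $X_{\gamma_i}\leq K_{i-1}$, because $v_0,\ldots,v_{i-1}\in\gamma_i$, and so $K_{i-1}=X_{\gamma_i}K_i$.

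Finally, $K_j$ is $v'h$-positive because it lies in $U(v'c)$, and it is $(v'h)^{-1}$-positive because it lies in $K$. So $K_j=1$. Thus $K$ is generated by the $X_\gamma$ with $\gamma\in\Psi$, which proves (R1).
\end{proof}

\begin{Th}\label{chambersystems}
Let $(W,S)$ be irreducible, 2-spherical, of rank at least 3 and not affine. Let $\cC$ be a connected chamber system of type $(W,S)$ which is locally split over an infinite field, and let $G$ be a closed subgroup of $\Aut(\cC)$ satisfying {\rm (psl)}. Then $\cC$ is a building, and it is one half of a Moufang twin building whose root groups are contained in $G$.
\end{Th}
\begin{proof}
The Borel subgroup $B_+$ of the RGD-system of Proposition~\ref{isrgd} fixes $c$, and the orbit of $c$ under $B_+\cup B_+n_sB_+$ is $R_s(c)$. Apply Theorem~\ref{rgd} and Lemma~\ref{recognition}.
\end{proof}

\subsection*{End of the proof of the main result}

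If $\Aut(\cB)$ satisfies (psl), then $\cB$ is one half of a twin building by Theorem~\ref{chambersystems}. Conversely, suppose that $\cB$ is one half of a twin building. By Proposition~\ref{chev}~c), the chambers opposite a given one in a rank 2 residue form a connected set. This is Condition (co) of \cite{MR95}, and it implies that the twin building is Moufang \cite[Theorem 8.27]{AB08}. Its root groups generate a group satisfying (psl). This proves a).

For b), apply our construction to $\hat G:=\Aut(\cB)$, and mark the resulting objects with a hat. Put $G^\dagger:=\langle\hat X_\alpha\rangle$. Any group containing a conjugate of $G^\dagger$ satisfies (psl).

Conversely, let $G$ be a closed subgroup satisfying (psl). We can use the same cocharacter $h$ for $G$ and for $\hat G$. Lemma~\ref{splitting}, applied to $\hat UT\leq\hat B$, shows that after replacing $G$ by a conjugate under $\hat U$ we have $T\leq\hat T$. Then $\hat T$ is the centralizer of $T$ in $\hat B\cap\hat B(c_s)$, by Lemma~\ref{positive}~c). So $n_s$ normalizes $\hat T$, and hence $n_s\in\hat n_s\hat T$. It follows that $X_s\leq\hat X_s$. Both groups act regularly on $R_s(c)\setminus\{c\}$, so they are equal. Therefore $X_\alpha=\hat X_\alpha$ for all $\alpha$, and $G^\dagger\leq G$.\qed

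\section{Simply laced buildings}\label{cors}

\begin{Le}\label{simplylaced}
A thick, irreducible, simply laced, 3-spherical building which is neither spherical nor affine is locally split.
\end{Le}
\begin{proof}
The diagram has no triangle and is neither a path nor a cycle, so it contains $D_4$. Each residue of type $A_2$ lies in one of type $A_3$, and so do any two such residues which share a panel. Hence all these planes are defined over one skew field, up to anti-isomorphism. This skew field is commutative because of the residues of type $D_4$ \cite[\S6]{Ti74}. It also follows that all planes containing a given panel make it a projective line in the same way.

Let $m_{st}=2$, and choose $u$ with $m_{su}=3$. A residue of type $\{s,t\}$ lies in one of type $\{s,t,u\}$, which is $A_3$ or $A_2\times A_1$. In both cases the projections between its $s$-panels are isomorphisms of projective lines. By symmetry the same holds for its $t$-panels.
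\end{proof}

\subsection*{Proof of Corollary 1}

By Lemma~\ref{simplylaced} and the main result, (2) and (3) are equivalent. The equivalence of (1) and (2) is \cite[Corollary 1]{DMV}. If these conditions hold, then $\cB$ is the building of the $BN$-pair of Theorem~\ref{rgd}.

Now let $\Aut(k)=1$, and suppose that $\cB$ is the building of a $BN$-pair. Then the group induced on a panel is a 2-transitive subgroup of $\PGL_2(k)$. Its point stabilizer is a transitive group of affine maps of $k$. If it consists of translations, then it contains all of them. Otherwise it contains a map with linear part $a\neq1$, and by conjugation it contains, for every point, the map with linear part $a$ fixing that point. The quotients of these maps are all the translations. In both cases the induced group contains $\PSL_2(k)$.\qed

\subsection*{Tree diagrams}

Suppose that the diagram is a simply laced tree. Let $\cG(k)$ be the split simply connected Kac--Moody group of this type, with simple root elements $\xi_s(a)$ and standard Weyl group representatives $\dot s$. Let $\cB(k)$ be its building. For infinite $k$, the group $\cG(k)$ is the universal completion of the amalgam of its standard subgroups $\SL_2(k)$, $\SL_3(k)$ and $\SL_2(k)\times\SL_2(k)$ \cite{AM97,Ca07}.

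In the situation of Theorem~\ref{chambersystems}, we can identify all fields $k_s$ with $k$ in such a way that $\theta_{st}=\mathrm{id}$ on the edges of the tree. Choose $k$-linear isomorphisms $x_s:k\to X_s$, and take $n_s:=m(x_s(1))$.

\begin{Sa}\label{tree}
There is a homomorphism $\cG(k)\to G$ with $\xi_s(a)\mapsto x_s(a)$ and $\dot s\mapsto n_s$. It induces an isomorphism $\cB(k)\to\cC$.
\end{Sa}
\begin{proof}
Let $J=\{s,t\}$. The groups $X(w,s)$ and $X(w,t)$ with $w\in W_J$ induce the root groups of $R_J(c)$. We parametrize them by a Chevalley system extending $x_s$ and $x_t$. The resulting parametrization $x_{-s}(a)=n_sx_s(-a)n_s^{-1}$ of $X_{-\alpha_s}$ does not depend on $t$.

All these groups centralize $h_J$. By (\ref{radical}), the centralizer of $h_J$ in $U(wc)$ acts faithfully on $R_J(c)$, for each $w\in W_J$. Hence the Chevalley commutator relations hold in $G$.

Put $w_s(a):=x_s(a)x_{-s}(-a^{-1})x_s(a)$. As in the proof of (R2), this element lies in $n_sT$. So it conjugates $X_s$ onto $X_{-\alpha_s}$, and it does so by the same formula as in $\SL_2$, since these groups act faithfully on the panel. The element $w_s(a)w_s(1)^{-1}$ of $T$ is mapped to $a^{a_{su}}$ by $\chi_u$, for every $u\in S$. So it depends multiplicatively on $a$.

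Thus all of Steinberg's relations \cite[\S6]{St68} hold, and the amalgam maps to $G$. The resulting homomorphism sends the root groups onto the $X_\alpha$ and the torus into $T$. The last assertion follows from Lemma~\ref{recognition}.
\end{proof}

\subsection*{Proof of Corollary 2}

Suppose that $\cB_i$ is a sequence of counterexamples for a fixed $r$, with parameters $q_i\to\infty$. Choose chambers $c_i\in\cB_i$. By Lemma~\ref{simplylaced}, $\cB_i$ is locally split over $\F_{q_i}$. The stabilizer in $\Aut(\cB_i)$ of a residue of type $A_2$ is 2-transitive on the points of that plane. By the theorem of Ostrom and Wagner \cite{OW59} it induces at least $\PSL_3(q_i)$. So $\Aut(\cB_i)$ satisfies (psl).

Fix a non-principal ultrafilter, and let $k$ be the ultraproduct of the fields $\F_{q_i}$. Let $\cC$ be the connected component of $c:=(c_i)$ in the ultraproduct of the $\cB_i$. It is locally split over the infinite field $k$. The sequences of automorphisms which preserve $\cC$ induce a group $G_0$ satisfying (psl). Let $G$ be its closure.

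For each $i$, identify the fields of the panels containing $c_i$ with $\F_{q_i}$, compatibly along the edges of the tree, and choose linear coordinates on the translation groups of these panels. In the ultraproduct we get coordinates on the groups $U/U_s$. Let $x_s(a)$ be the element of $X_s$ with coordinate $a$. Proposition~\ref{tree} gives an isomorphism $\cB(k)\to\cC$.

Let $\cC'$ be the component of the standard chamber $c'$ in the ultraproduct of the buildings $\cB(\F_{q_i})$. The amalgam presentation gives an action of $\cG(k)$ on $\cC'$, and Lemma~\ref{recognition} identifies $\cC'$ with $\cB(k)$. We obtain an isomorphism $\varphi:\cC'\to\cC$ with
\begin{equation}\label{formula}
\varphi\bigl(\xi_{s_1}(a_1)\dot s_1\cdots\xi_{s_j}(a_j)\dot s_j\,c'\bigr)=x_{s_1}(a_1)n_{s_1}\cdots x_{s_j}(a_j)n_{s_j}\,c .
\end{equation}

We claim that the restriction of $\varphi$ to the ball of radius $r$ about $c'$ is an ultraproduct of maps $\varphi_i$. Fix a reduced word for each $w\in W$ of length at most $r$. Each chamber of the ball then has a unique expression as on the left of (\ref{formula}), and the same is true in each $\cB(\F_{q_i})$. The right hand side involves only the restrictions of $n_s$ and $x_s(a)$ to the ball $\Omega$ of radius $r$ about $c$.

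Every element of $G$ agrees on $\Omega$ with an element of $G_0$. This takes care of the finitely many $n_s$. It also shows that the groups induced on $\Omega$ by $B$ and by $U$ are the ultraproducts of the corresponding finite groups. By (\ref{radical}) and Lemma~\ref{hpoly}~c), there is a finite subset $F$ of $h_s(k^*)$ whose centralizer in $U_s/U^{(r)}$ is trivial. So the restriction of $x_s(a)$ to $\Omega$ is the unique element of $U/U^{(r)}$ which commutes with $F$ and has coordinate $a$. This is a first order description with finitely many parameters. By {\L}o\'s's theorem it defines, for almost all $i$, a map from $\F_{q_i}$ to the permutations of the ball about $c_i$, and the ultraproduct of these maps is $a\mapsto x_s(a)|_\Omega$. The claim follows.

The Weyl distance takes only finitely many values on a ball. So, by {\L}o\'s's theorem again, almost all $\varphi_i$ are bijections between the balls of radius $r$ which preserve the Weyl distance. As $\Aut(\cB_i)$ is transitive on chambers, this contradicts the choice of the $\cB_i$.\qed

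\section{Remarks on the hypotheses}\label{remarks}

\noindent{\bf Non-affine type:} This hypothesis is necessary. Let $K$ be the field of fractions of the ring of Witt vectors over $\overline{\F}_p$, and let $n\geq4$. The Bruhat--Tits building of $\SL_n(K)$ is locally split over $\overline{\F}_p$, and $\SL_n(K)$ satisfies (psl). If it were one half of a twin building, then that twin building would be Moufang, with infinite root groups of exponent $p$. But the automorphism group lies in $\PGL_n(K)\rtimes\Aut(K)$, which has no infinite subgroup of exponent $p$, because $K$ has characteristic $0$ and $\Aut(K)\cong\Aut(\overline{\F}_p)$ is torsion-free.

Residues of halves of twin buildings are again halves of twin buildings. So the main result also shows that this Bruhat--Tits building is not a residue of any irreducible, 2-spherical, locally split building of larger rank whose automorphism group satisfies (psl).

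\smallskip
\noindent{\bf Infinite fields:} The essential use of this hypothesis is in Lemma~\ref{poly}~b). Over $\F_q$ every map between additive groups of fields of the same characteristic is polynomial, and the torus can act trivially on deep factors of $U$. Its cohomology then need not vanish. Corollary~2 shows that, for tree diagrams, a strongly transitive building can differ from the Kac--Moody building only at a radius which tends to infinity with $q$. We have not been able to decide whether such a difference can occur at all.

\smallskip
\noindent{\bf Condition (psl):} The condition is necessary for the existence of a twin, and our method depends on it from the start. We make no assertion about whether 3-spherical buildings with few automorphisms exist. In the absence of spherical residues of rank 3, buildings with prescribed rank 2 residues can be constructed with a great deal of freedom \cite{Ro86}, so some hypothesis of homogeneity is to be expected there.

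\smallskip
\noindent{\bf Local splitness:} It enters through Proposition~\ref{chev} and through the homomorphisms $\tau_s$. We have not treated the other Moufang polygons.

\begin{thebibliography}{DMV}
\bibitem[AB08]{AB08} P.~Abramenko and K.~S.~Brown, \emph{Buildings: Theory and Applications}, Graduate Texts in Math. 248, Springer, 2008.
\bibitem[AM97]{AM97} P.~Abramenko and B.~M\"uhlherr, Pr\'esentations de certaines $BN$-paires jumel\'ees comme sommes amalgam\'ees, \emph{C. R. Acad. Sci. Paris S\'er. I} 325 (1997), 701--706.
\bibitem[AL22]{AL22} G.~Antonelli and E.~Le Donne, Polynomial and horizontally polynomial functions on Lie groups, \emph{Ann. Mat. Pura Appl.} 201 (2022).
\bibitem[Bi23]{Bi23} S.~Bischof, 3-spherical twin buildings, arXiv:2307.09073.
\bibitem[Ca07]{Ca07} P.-E.~Caprace, On 2-spherical Kac--Moody groups and their central extensions, \emph{Forum Math.} 19 (2007), 763--781.
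\bibitem[DMV]{DMV} A.~Devillers, B.~M\"uhlherr and H.~Van Maldeghem, Codistances of 3-spherical buildings, arXiv:0807.2781.
\bibitem[Ka90]{Ka90} V.~G.~Kac, \emph{Infinite-dimensional Lie Algebras}, third edition, Cambridge University Press, 1990.
\bibitem[Me93]{Me93} T.~Meixner, Parabolic systems: the $\mathrm{GF}(3)$-case, \emph{Trans. Amer. Math. Soc.} 338 (1993), 615--637.
\bibitem[Mu99]{Mu99} B.~M\"uhlherr, Locally split and locally finite twin buildings of 2-spherical type, \emph{J. Reine Angew. Math.} 511 (1999), 119--143.
\bibitem[MR95]{MR95} B.~M\"uhlherr and M.~Ronan, Local to global structure in twin buildings, \emph{Invent. Math.} 122 (1995), 71--81.
\bibitem[Ni82]{Ni82} R.~Niles, $BN$-pairs and finite groups with parabolic-type subgroups, \emph{J. Algebra} 75 (1982), 484--494.
\bibitem[OW59]{OW59} T.~G.~Ostrom and A.~Wagner, On projective and affine planes with transitive collineation groups, \emph{Math. Z.} 71 (1959), 186--199.
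\bibitem[Ra17]{Ra17} N.~Radu, A homogeneous $\tilde A_2$-building with a non-discrete automorphism group is Bruhat--Tits, arXiv:1703.10495.
\bibitem[Ro86]{Ro86} M.~Ronan, A construction of buildings with no rank 3 residues of spherical type, in \emph{Buildings and the Geometry of Diagrams}, Lecture Notes in Math. 1181, Springer, 1986, 242--248.
\bibitem[SV89]{SV89} S.~D.~Smith and H.~V\"olklein, A geometric presentation for the adjoint module of $\SL_3(k)$, \emph{J. Algebra} 127 (1989), 127--138.
\bibitem[St68]{St68} R.~Steinberg, \emph{Lectures on Chevalley Groups}, Yale University, 1968.
\bibitem[Ti74]{Ti74} J.~Tits, \emph{Buildings of Spherical Type and Finite $BN$-Pairs}, Lecture Notes in Math. 386, Springer, 1974.
\bibitem[Ti86]{Ti86} J.~Tits, Immeubles de type affine, in \emph{Buildings and the Geometry of Diagrams}, Lecture Notes in Math. 1181, Springer, 1986, 159--190.
\bibitem[Ti92]{Ti92} J.~Tits, Twin buildings and groups of Kac--Moody type, in \emph{Groups, Combinatorics and Geometry}, London Math. Soc. Lecture Note Ser. 165, Cambridge University Press, 1992, 249--286.
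\bibitem[VV3]{VV3} H.~Van Maldeghem and K.~Van Steen, Characterizations by automorphism groups of some rank 3 buildings, III, \emph{Geom. Dedicata}, doi:10.1023/A:1005005214943.
\bibitem[VV4]{VV4} H.~Van Maldeghem and K.~Van Steen, Characterizations by automorphism groups of some rank 3 buildings, IV: Hyperbolic $p$-adic Moufang buildings of rank 3, \emph{Geom. Dedicata} 75 (1999), 115--122.
\end{thebibliography}

\end{document}
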